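\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem*{thm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\CYB}{CYB}
\DeclareMathOperator{\av}{av}
\DeclareMathOperator{\tr}{tr}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\pa}{\partial}
\newcommand{\cyc}{\sum_{\mathrm{cyc}}}

\begin{document}

\title[Poisson Galois groups at several energies]
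{Poisson Galois groups and wave functions at several energies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which Poisson structures of the KdV hierarchy, and of the
Drinfeld--Sokolov hierarchy of any simple Lie algebra, extend to the
wave functions at a given finite set of energies. The structure
labelled by a polynomial $s$ extends exactly when the energies, counted
with multiplicities, are among the roots of $s$. For distinct energies,
and also for the full set of roots, the extensions covariant under the
differential Galois group are classified by solutions of the classical
Yang--Baxter equation. Hamiltonian structures of the
Calogero--Degasperis and degenerate Krichever--Novikov equations are
obtained by Poisson reduction.
\end{abstract}

\maketitle

\section*{Introduction}

The potential $u$ of the Schroedinger equation
\begin{equation}\label{schr}
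\psi''+(u-\lambda)\psi=0
\end{equation}
is the dynamical variable of the KdV hierarchy, which is Hamiltonian in
infinitely many ways. Starting from $\ell_1=2\pa$ and
$\ell_0=\frac12\pa^3+u\pa+\pa u$, one attaches to every polynomial
$s(\lambda)$ the Hamiltonian operator
\begin{equation}\label{Ps}
P_s=s(R)\,\ell_1,\qquad R=\ell_0\ell_1^{-1}.
\end{equation}
For $s=1$ this is the Gardner bracket, for $s=\lambda$ the Virasoro
bracket, and for $\deg s\ge2$ it is nonlocal. We ask which of these
brackets extend from the potential to the wave functions, at which
energies $\lambda$, and in how many ways.

Marshall and Semenov-Tian-Shansky \cite{MS} treated the Virasoro
bracket at the energy $\lambda=0$. They required the extension to be
covariant under the differential Galois group $SL(2)$, regarded as a
Poisson Lie group. Within a quadratic exchange ansatz they found that
the Poisson structure on $SL(2)$ has to be the standard one, and that
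the ratio $\eta$ of two solutions satisfies, in our normalization,
\begin{equation}\label{MSb}
2\{\eta(x),\eta(y)\}=\eta(x)^2-\eta(y)^2
-\sign(x-y)\bigl(\eta(x)-\eta(y)\bigr)^2 .
\end{equation}
Subgroups of $SL(2)$ then account for a few equations from the
Svinolupov--Sokolov list of equations of KdV type \cite{SS}. Drinfeld
and Sokolov \cite{DS2} had obtained a larger class of such equations
from wave functions at several energies, and it is suggested in
\cite{MS} that the Poisson group picture should extend to that setting.
Operators of higher order are also set aside there.

We treat both questions together. Let $G$ be a connected complex simple
Lie group with Lie algebra $\g$, and replace \eqref{schr} by the
Drinfeld--Sokolov system $\Psi'=L(\lambda)\Psi$ with potential $q$. For
$\g=\mathfrak{sl}(n)$ this is a scalar equation of order $n$. Formula
\eqref{Ps} keeps its meaning. A finite set of energies with
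multiplicities is recorded by a polynomial $d(\lambda)$, and $\Psi$
takes values in the group
\[
G_d=G(\cO_d),\qquad \cO_d=\CC[\lambda]/(d),
\]
whose Lie algebra is $\g_d=\g\otimes\cO_d$. A simple root of $d$
contributes one fundamental matrix, and a multiple root contributes its
derivatives in $\lambda$ as well. Together with $q$, the entries of
$\Psi$ generate a differential field $K_d$, whose Galois group over
$\CC\langle q\rangle$ is $G_d$. We call a bracket on $K_d$
\emph{algebraic} if $\{a(x),b(y)\}$ is a finite combination of $1$,
$\sign(x-y)$ and the $\delta^{(j)}(x-y)$ with coefficients in
$K_d\otimes K_d$. No ansatz is made for these coefficients. Let
$t\in\g\otimes\g$ be the Casimir tensor.

\begin{thm}
Let $s$ and $d$ be nonzero polynomials, $\deg d\ge1$.

(i) The bracket $P_s$ has an algebraic extension to $K_d$ if and only
if $d$ divides $s$. The condition is necessary even if neither the
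Jacobi identity nor covariance is required.

(ii) Let $d$ divide $s$, and put
\[
t_s=\frac{s(\lambda)-s(\mu)}{\lambda-\mu}\;t\ \in\ \g_d\otimes\g_d .
\]
There is a canonical $G_d$-invariant extension $\pi_0$, given by
\eqref{pi0} below. For $r\in\wedge^2\g_d$ the extension $\pi_0+r$ is a
Poisson bracket if and only if $r+\frac12t_s$ satisfies the classical
Yang--Baxter equation, and such $r$ always exist. This Poisson bracket
is covariant under $G_d$ with the Sklyanin bracket defined by $r$, and
it is preserved by all flows of the hierarchy.

(iii) Assume in addition that no multiple root of $d$ is a root of
$s/d$; this holds when the energies are distinct, and also when $d=s$.
Then every covariant algebraic Poisson extension of $P_s$ is one of the
brackets in (ii), for a unique $r$.
\end{thm}

Parts (i) and (iii) remain true for exchange brackets with arbitrary
structure functions of $x-y$ (Proposition~\ref{wide}). The bracket
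\eqref{MSb} and its rigidity are the case $\g=\mathfrak{sl}(2)$,
$d=s=\lambda$. By (i), the Virasoro bracket itself cannot be extended
to two energies. By (ii), the suggestion of \cite{MS} is nevertheless
correct, provided that the bracket is allowed to change with the set of
energies. For two energies the Galois group can be made into the
Drinfeld double of the Poisson group of \cite{MS}. Two and three
energies lead to the Calogero--Degasperis equations \cite{CD} and to a
degenerate Krichever--Novikov equation.

Much is known for a single energy. When $d=s=\lambda$, the existence
statement in (ii) is essentially contained in the work on exchange
algebras of Toda and chiral WZNW fields \cite{B,BDF,FG,BFP}, and
Marshall \cite{M} gave a lattice version of higher order. The
two-form on wave functions goes back to Wilson \cite{W}. Its
quasi-Hamiltonian geometry was developed by Alekseev and Meinrenken
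\cite{AM} and, for operators of higher order, by Khazaeipoul \cite{Kh}.
These papers concern one local bracket and one energy. On the side of
potentials, the nonlocal part of $P_s$ for KdV was found by Enriquez,
Orlov and Rubtsov \cite{EOR}, and it is a basic example in the theory
of weakly nonlocal brackets of Maltsev and Novikov \cite{MN}. Enriquez
and Frenkel \cite{EF} constructed compatible nonlocal brackets on
infinite-dimensional extensions of the affine Toda phase space. To our
knowledge, the obstruction (i), the brackets (ii) for $\deg d\ge2$, and
the classification (iii) beyond the case of \cite{MS} are new.

Our proof of the Jacobi identity uses the chiral WZNW two-form of the
group $G_s$, with a residue pairing in the spirit of Krichever and
Phong \cite{KP}. It shows that $\pi_0$ is a quasi-Poisson bracket, and
the correction of such a bracket by an r-matrix is a standard device
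\cite{AKM}.

We work on the line and impose no boundary conditions. Brackets of the
monodromy are not considered, since for $\deg s\ge2$ the Hamiltonian
vector fields of $P_s$ need not preserve periodicity. We do not know
whether the hypothesis of (iii) can be dropped.

\section{A review of Poisson groups and of the Drinfeld--Sokolov theory}

For a Lie algebra $\mathfrak l$ and
$\br\in\mathfrak l\otimes\mathfrak l$ put
\[
\CYB(\br)=[\br_{12},\br_{13}]+[\br_{12},\br_{23}]+[\br_{13},\br_{23}].
\]
The classical Yang--Baxter equation is $\CYB(\br)=0$. Write
$\br=S+\frac12T$ with $S$ skew and $T$ symmetric. Symmetrization in the
first two factors gives
\begin{equation}\label{cyb1}
\CYB(\br)=0\quad\Longrightarrow\quad[T_{12},\br_{13}+\br_{23}]=0 .
\end{equation}
The part of $\CYB(\br)$ bilinear in $S$ and $T$ is a signed sum of
three permutations of $\frac12[T_{12},S_{13}+S_{23}]$. Hence
\begin{equation}\label{cyb2}
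[T_{12},S_{13}+S_{23}]=0\quad\Longrightarrow\quad
\CYB(\br)=\CYB(S)+\tfrac14\CYB(T).
\end{equation}
For invariant $T$ one has $\CYB(T)=[T_{12},T_{13}]$.

If $T$ is invariant and $\CYB(r+\frac12T)=0$ with $r$ skew, the
Sklyanin bracket $\{g_1,g_2\}=[g_1g_2,r]$ makes a group with Lie
algebra $\mathfrak l$ into a Poisson Lie group. For a right action of a
connected Poisson Lie group, a bracket $\pi$ is \emph{covariant}
exactly when, for each $X\in\mathfrak l$, the Lie derivative
$\mathcal L_X\pi$ is the bivector generated by the cobracket of $X$
\cite{LW}. We use covariance in this infinitesimal form. The cobracket
of the Sklyanin bracket is $[X\otimes1+1\otimes X,r]$.

Next let $K$ be a finitely generated differential field whose constants
are $\CC$. Tensor products are taken over $\CC$. A pseudodifferential
operator is \emph{weakly nonlocal} over $K$ if
\[
P=P_++\sum_ia_i\pa^{-1}b_i ,
\]
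where $P_+$ is differential, the sum is finite and all coefficients lie
in $K$ \cite{MN}. The tensor $\sum a_i\otimes b_i$ is the \emph{tail}
of $P$. It is determined by $P$, since the equations
$\sum a_ib_i^{(n)}=0$, $n\ge0$, imply $\sum a_i\otimes b_i=0$ by the
wronskian criterion. The \emph{kernel} of $P$ is
\[
P_+\delta(x-y)+\tfrac12\sign(x-y)\sum_ia_i(x)b_i(y).
\]
If $D_1,D_2$ are differential operators, then $D_1PD_2^*$ is weakly
nonlocal, and its kernel is obtained by applying $D_1$ in $x$ and $D_2$
in $y$.

An \emph{algebraic bracket} on $K$ has the form
\[
\{a(x),b(y)\}=\bigl(\text{kernel of }\Pi(a,b)\bigr)+S(a,b)(x,y),
\]
with $\Pi(a,b)$ weakly nonlocal and $S(a,b)\in K\otimes K$. It is
required to be skew, to be a $\CC$-linear derivation in each argument,
and to commute with $\pa_x$ and $\pa_y$. We call $\Pi$ the
\emph{singular part} and $S$ the \emph{regular part}.

Let $\fX$ be the Lie algebra of $\CC$-linear derivations of $K$
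commuting with $\pa$. Both $S$ and the tail $T$ of $\Pi$ are
biderivations commuting with $\pa_x,\pa_y$. Fixing one argument and
applying a linear functional to the corresponding tensor factor thus
produces an element of $\fX$. Since $K$ is finitely generated, it
follows that
\[
S\in\wedge^2\fX,\qquad T\in\mathrm{Sym}^2\fX .
\]
For $x>y$ the bracket is given by the tensor $S+\frac12T$.

Finally we recall the Drinfeld--Sokolov hierarchy. Fix a nonzero
invariant form $(\,,)$ on $\g$ and an orthonormal basis $I_c$, so that
$t=\sum I_c\otimes I_c$. Let $e,f$ generate a principal
$\mathfrak{sl}(2)$, and let $\g=\bigoplus_{|j|<h}\g^j$ be the principal
grading, where $e\in\g^1$ and $h$ is the Coxeter number. The space
$U=\ker\ad f$ lies in negative degrees and contains a lowest root
vector $E\in\g^{1-h}$. For $V\in\g$ let $\overline V\in U^*$ be the
restriction of $(V,\cdot)$ to $U$. Given a $U$-valued potential $q$,
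put
\[
\Lambda=e+\lambda E,\qquad L=\Lambda+q,\qquad\nabla=\pa-\ad L .
\]
The grading extends to $\g((\lambda^{-1}))$ by $\deg\lambda=h$. Note
that
\begin{equation}\label{neg}
\overline V=O(\lambda^{-1})\quad
\text{if all components of $V$ have negative degree.}
\end{equation}
We need the following three facts from \cite{DS1}.

(A) For each $U^*$-valued function $\xi$ there is a unique $V=D\xi$
with $\overline V=\xi$ and $\nabla V\in U$. Here $D$ is a differential
operator, polynomial in $\lambda$ and in the jets of $q$. The operator
$\ell(\lambda)=\nabla D$ is skew-adjoint and has the form
$\ell_0-\lambda\ell_1$. The operators $\ell_1$ and $\ell_0$ are the
first and the second Hamiltonian structure.

(B) The algebra $\g((\lambda^{-1}))$ is the orthogonal direct sum of
the abelian subalgebra $\mathfrak z=\ker\ad\Lambda$ and of
$\mathfrak m=\operatorname{im}\ad\Lambda$. There is an automorphism
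$\Phi=\exp\ad W$, with $W$ of negative degree, such that
\[
\Phi^{-1}\nabla\Phi=\pa-\ad(\Lambda+\mathcal H),\qquad
\mathcal H\in\mathfrak z\ \text{ of negative degree}.
\]
The coefficients of $W$ and $\mathcal H$ are differential polynomials
which vanish at $q=0$.

The algebra $\mathfrak z$ has no component of degree $0$. Its part of
degrees strictly between $-h$ and $0$ therefore has a basis
$\Lambda_\nu$ with
$(\Lambda_\nu,\Lambda_{\nu'})=\delta_{\nu\nu'}\lambda^{-1}$, and this
is a basis of $\mathfrak z$ over $\CC((\lambda^{-1}))$. Write
$\overline{\Phi\Lambda_\nu}=\sum_{j\ge0}\rho_{\nu,j}\lambda^{-j-1}$.
From $\nabla\Phi\Lambda_\nu=0$ we get the Lenard relations
\begin{equation}\label{len}
\ell_1\rho_{\nu,0}=0,\qquad\ell_1\rho_{\nu,j+1}=\ell_0\rho_{\nu,j}.
\end{equation}

(C) The $\rho_{\nu,j}$ are gradients of local functionals. The flows
$\dot q=\ell_0\rho_{\nu,j}$, which form the hierarchy, commute and
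preserve $\ell_0$ and $\ell_1$.

We shall use a direct consequence of (B). For $\mathfrak{sl}(2)$ it is
found in \cite{EOR,MN}.

\begin{lemma}\label{tails}
The operator $\ell_1$ is invertible. For $m\ge0$ the operator
$-\ell_1^{-1}R^m$ is weakly nonlocal, with polynomial coefficients and
with tail $\sum_\nu\sum_{i+j=m}\rho_{\nu,i}\otimes\rho_{\nu,j}$.
\end{lemma}

\begin{proof}
We invert $\nabla$ as a Laurent series in $\lambda^{-1}$ with
pseudodifferential coefficients. On $\mathfrak z$ the operator
$\Phi^{-1}\nabla\Phi$ equals $\pa$. On $\mathfrak m$ it equals
$-\ad\Lambda$ plus terms of lower degree, so it is inverted by a
geometric series whose coefficients are differential operators. Hence
$\nabla^{-1}$ does not raise the degree, and modulo differential
operators it equals
$\lambda\sum_\nu\Phi\Lambda_\nu\,\pa^{-1}(\Phi\Lambda_\nu,\cdot)$.

For $U$-valued $\alpha$ put $\Gamma\alpha=\overline{\nabla^{-1}\alpha}$.
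By \eqref{neg}, $\Gamma=\sum_{m\ge0}\Gamma_m\lambda^{-m-1}$, and
$\Gamma_m$ has the stated tail. By (A),
$\Gamma\cdot(\ell_0-\lambda\ell_1)=1$. Thus $-\Gamma_0\ell_1=1$ and
$\Gamma_{m+1}\ell_1=\Gamma_m\ell_0$, which gives
$\Gamma_m=-\ell_1^{-1}R^m$.
\end{proof}

Since $R^{m+2}\ell_1=\ell_0(\ell_1^{-1}R^m)\ell_0$, each $P_s$ is
skew-adjoint and weakly nonlocal. A bracket \emph{extends} $P_s$ if
$\{q(x),q(y)\}$ is the kernel of $P_s$.

\section{Wave functions at several energies as a Poisson space}

Let $\cV_d\simeq C^\infty(\RR,U)\times G_d$ be the space of pairs
$(q,\Psi)$ such that $\Psi\colon\RR\to G_d$ satisfies $\Psi'=L\Psi$.
The same equation makes
$\cA_d=\CC[q,q',\dots]\otimes\CC[G_d]$ a differential algebra, and
$K_d$ is its field of fractions. The connected group $G_d$ acts by
$\Psi\mapsto\Psi g$, with field of invariants $\CC\langle q\rangle$.

\begin{lemma}\label{indep}
(i) The constants of $K_d$ are $\CC$. Thus $K_d$ is a Picard--Vessiot
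extension of $\CC\langle q\rangle$ with group $G_d$.

(ii) For $x_1<\dots<x_n$, evaluation at these points embeds
$\cA_d^{\otimes n}$ into the algebra of functions on $\cV_d$.
\end{lemma}

\begin{proof}
(i) Let $a'=0$. Looking at the highest derivative of $q$ in $a'$, we
see that $a\in\CC(G_d)$. Hence $a$ is killed by the right-invariant
vector fields of $\Lambda$ and of $U$, and by their commutators. Now
$f\in U$ and $[\Lambda,f]=[e,f]$. Repeated commutators of $[e,f]$ with
$\Lambda$ yield $e$ and $\lambda E$ separately. The element $e$ and the
space $U$ generate $\g$, and with $\lambda E$ they generate
$\g[\lambda]$. So $a\in\CC$.

(ii) The germs of $q$ at the $x_i$ and the value $\Psi(x_1)$ are
arbitrary. A variation $\delta q=\varphi E$ supported in
$(x_i,x_{i+1})$ changes $\Psi^{-1}\delta\Psi$ across this interval by
$\int\varphi\Ad\Psi^{-1}E\,dx$. The adjoint orbit of $E$ spans $\g_d$,
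so the components of $\Ad\Psi^{-1}E$ are linearly independent in
$K_d$. By (i) their wronskian is nonzero. It is $G_d$-invariant, so it
depends on $q$ alone. Choose $q$, with the given germs, so that this
wronskian is nonzero somewhere in each interval. The integrals above
then fill $\g_d$. Hence $(\Psi(x_1),\dots,\Psi(x_n))$ covers an open
subset of $G_d^n$ while the germs stay fixed.
\end{proof}

For a tangent vector $Y$ to $\cV_d$, or a derivation $Y\in\fX$, put
\[
V_Y=Y(\Psi)\Psi^{-1},\qquad\Theta_Y=\Psi^{-1}Y(\Psi),\qquad
\xi_Y=\overline{V_Y}\in U^*\otimes\cO_d .
\]
The linearization of $\Psi'=L\Psi$ is $\nabla V_Y=Y(q)$, that is,
$\Theta_Y'=\Ad\Psi^{-1}Y(q)$. By (A) it is equivalent to
\begin{equation}\label{lin}
V_Y=D\xi_Y,\qquad\ell(\lambda)\,\xi_Y(\lambda)=Y(q)\pmod d .
\end{equation}
By Lemma~\ref{indep}(i), the elements of $\fX$ which kill $q$ are
exactly the generators $X\in\g_d$ of the Galois group, for which
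$\Theta_X=X$. By \eqref{len}, the flow $\dot q=\ell_0\rho_{\nu,j}$ lifts
to a derivation $A_{\nu,j}\in\fX$ with
\begin{equation}\label{lift}
\xi_{A_{\nu,j}}=\sum_{i=0}^j\lambda^{j-i}\rho_{\nu,i}.
\end{equation}
These lifts commute with $\g_d$. The commutator of two of them kills
$q$, so it is a central element of $\g_d$ and hence is zero.

The Jacobi identity is understood as follows. To a functional
$F=\int\varphi(x)a(x)\,dx$, with $a\in K_d$ and
$\varphi\in C_c^\infty(\RR)$, a bracket assigns the vector field
$X_F=\{\cdot,F\}$. The bracket is \emph{Poisson} if
\[
J(F_1,F_2,F_3)=\cyc X_{F_1}\{F_2,F_3\}
\]
is zero at each point of $\cV_d$ where the denominators involved do not
vanish on the supports of the test functions. If $\{F_i,F_j\}$ is given
for $i<j$ by a tensor $\br\in\fX\otimes\fX$, for all functionals with
the given supports, then the Leibniz rule shows that $J$ is given by
\begin{equation}\label{ordered}
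(\br_{13}+\br_{23})\br_{12}-(\br_{12}+\br_{13})\br_{23}
-(\br_{12}-\br_{23})\br_{13}=-\CYB(\br).
\end{equation}

We begin with the singular part of an extension, which is fixed before
the Jacobi identity comes into play. Let $s[\lambda,\mu]$ and
$s[\lambda,\mu,z]$ be the first and second divided differences of $s$,
so that
\begin{equation}\label{newton}
s(z)=s(\lambda)+s[\lambda,\mu](z-\lambda)
+s[\lambda,\mu,z](z-\lambda)(z-\mu).
\end{equation}
The variables $\lambda$ and $\mu$ refer to the two factors of
$\cO_d\otimes\cO_d$.

\begin{lemma}\label{sing}
If arbitrary pseudodifferential operators are admitted as values, there
is exactly one singular part on $K_d$ with $\Pi(q,q)=P_s$. It is
determined by
\begin{equation}\label{Pi}
\begin{aligned}
\Pi(\xi(\lambda),\xi(\mu))={}&
-s(\lambda)\,\ell(\lambda)^{-1}\ell_1\ell(\mu)^{-1}\\
&-s[\lambda,\mu]\,\ell(\mu)^{-1}-\ell_1^{-1}s[\lambda,\mu,R].
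\end{aligned}
\end{equation}
The last two terms are weakly nonlocal, with coefficients in $\cA_d$.
\end{lemma}

\begin{proof}
A singular part is a skew sesquilinear form on the $K_d[\pa]$-module of
differentials of $K_d$. By \eqref{lin}, this module is generated by the
components of $\xi$ and $\delta q$, with the defining relation
$\ell(\lambda)\xi=\delta q$. We have
$\nabla=\Ad\Psi\circ\pa\circ\Ad\Psi^{-1}$, so (A) shows that
$\ell(\lambda)$ has the inverse
\begin{equation}\label{green}
\ell(\lambda)^{-1}=\sum_c\xi_{I_c}(\lambda)\,\pa^{-1}\xi_{I_c}(\lambda),
\qquad\xi_X=\overline{\Ad\Psi\,X}.
\end{equation}
Thus $\Pi$ exists and is unique, and
\[
\Pi(\xi(\lambda),\xi(\mu))=-\ell(\lambda)^{-1}P_s\,\ell(\mu)^{-1}
=-\ell_1^{-1}(R-\lambda)^{-1}s(R)(R-\mu)^{-1}.
\]
It remains to apply \eqref{newton}, \eqref{green} and
Lemma~\ref{tails}.
\end{proof}

The first term of \eqref{Pi} is the obstruction.

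\begin{proposition}\label{nogo}
If $d$ does not divide $s$, then $P_s$ has no algebraic extension to
$K_d$.
\end{proposition}

\begin{proof}
Suppose that there is one. Then the first term of \eqref{Pi} is weakly
nonlocal over $K_d$. Let $\lambda_0$ be a root of $d$, of multiplicity
$m$, at which $s$ vanishes to order less than $m$. Expand
\[
\ell(\mu)^{-1}=\sum_{j\ge0}C_j(\mu-\lambda_0)^j,\qquad
C_{j+1}=C_0\ell_1C_j .
\]
Reduce the first term of \eqref{Pi} modulo $(\lambda-\lambda_0)^m$ and
$(\mu-\lambda_0)^m$, and multiply it by a polynomial in $\lambda$ which
turns $s(\lambda)$ into $(\lambda-\lambda_0)^{m-1}$. The top
coefficient of the result is $-C_0\ell_1C_{m-1}=-C_m$. So $C_m$ is
weakly nonlocal over $K_d$.

Over the larger field $K_{d^2}$ the tail of $C_m$ is given by
\eqref{green}. It equals
\[
\sum_c\sum_{i+j=m}\xi_{I_c,i}\otimes\xi_{I_c,j},
\]
where $\xi_{X,i}$ are the Taylor coefficients of $\xi_X$ at
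$\lambda_0$. Tails are unique, so this tensor has entries in
$K_d\otimes K_d$. Take $0\ne X\in\g$. The derivation
$d(\lambda)X\in\g_{d^2}$ kills $K_d$, and it sends $\xi_{I_c,m}$ to a
fixed nonzero multiple of $\xi_{[X,I_c],0}$. Applying it to the first
factor we obtain
\[
\sum_c\xi_{[X,I_c],0}\otimes\xi_{I_c,0}=0 .
\]
The map $Y\mapsto\xi_{Y,0}$ is injective on $\g$, because
$D\xi_Y=\Ad\Psi\,Y$. Hence $\ad X=0$, a contradiction.
\end{proof}

Let now $d$ divide $s=\sum_{m=0}^ks_m\lambda^m$, where $k=\deg s$. We
define $\pi_0$ as the algebraic bracket with zero regular part and with
singular part
\begin{equation}\label{pi0}
\Pi(\xi(\lambda),\xi(\mu))
=-s[\lambda,\mu]\,\ell(\mu)^{-1}-\ell_1^{-1}s[\lambda,\mu,R].
\end{equation}
Together with Proposition~\ref{nogo} this proves part (i) of the
Theorem. In $\cO_d\otimes\cO_d$ we have
\begin{equation}\label{diag}
(\lambda-\mu)\,s[\lambda,\mu]=0,
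\end{equation}
so the tensor $t_s=s[\lambda,\mu]\,t$ is $\g_d$-invariant. Let $\fa$ be
the span of the $A_{\nu,j}$ with $j\le k-2$. It meets $\g_d$ trivially,
since $\g_d$ has no centre.

\begin{lemma}\label{T}
The bracket $\pi_0$ is preserved by $\g_d$ and by all $A_{\nu,j}$. Its
tail is
\[
T=\mathbf a_s-t_s,\qquad
\mathbf a_s=\sum_\nu\sum_{i,j\ge0}s_{i+j+2}\,
A_{\nu,i}\otimes A_{\nu,j}\in\fa\otimes\fa .
\]
\end{lemma}

\begin{proof}
The Lie derivatives of $\Pi$ along these fields vanish on $(q,q)$, by
(C) in the case of the flows. So they vanish by the uniqueness in
Lemma~\ref{sing}. By \eqref{green} and \eqref{diag}, the first term of
\eqref{pi0} has tail $-t_s$. The contribution of $\lambda^m$ to
$s[\lambda,\mu,R]$ is the sum of all monomials of degree $m-2$ in
$\lambda,\mu,R$. By Lemma~\ref{tails} and \eqref{lift}, the
corresponding part of the second term has tail
$\sum_\nu\sum_{i+j=m-2}A_{\nu,i}\otimes A_{\nu,j}$.
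\end{proof}

The vector fields in the tail of a weakly nonlocal Poisson bracket in
the sense of \cite{MN} commute. Those in $T$ need not commute, and
$\pi_0$ is in general not Poisson. The next statement, which is the
main step, shows that the failure comes from the Galois group alone.

\begin{proposition}\label{quasi}
For the bracket $\pi_0$ one has $J=-\frac14\CYB(t_s)$.
\end{proposition}

\begin{proof}
The bracket on $K_d$ is the restriction of that on $K_s$, and
$\cV_s\to\cV_d$ is onto. So we may take $d=s$.

\emph{The two-form.} Let $\Res$ denote the coefficient of
$\lambda^{-1}$ in the expansion at infinity, and put
\[
\langle X,Y\rangle=\Res\frac{(X,Y)}{s(\lambda)},\qquad X,Y\in\g_s .
\]
We pair $U\otimes\cO_s$ with $U^*\otimes\cO_s$ in the same way. By
\eqref{diag},
\begin{equation}\label{repr}
\Res_\mu\frac{s[\lambda,\mu]\,a(\mu)}{s(\mu)}=a(\lambda),
\qquad a\in\cO_s ,
\end{equation}
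so $t_s$ is the Casimir tensor of $\langle\,,\rangle$. For a tangent
vector $Y$ the variation $Y(q)$ does not depend on $\lambda$. Therefore
\begin{equation}\label{orth}
\langle D\zeta,\nabla V_Y\rangle=\langle\zeta,Y(q)\rangle=0
\quad\text{if }\deg_\lambda\zeta\le k-2 .
\end{equation}

Choose an interval $[x_-,x_+]$ whose interior contains the supports of
all test functions, and put
\[
\omega(X,Y)=\frac12\int_{x_-}^{x_+}
\bigl(\langle\nabla V_X,V_Y\rangle-\langle V_X,\nabla V_Y\rangle\bigr)dx .
\]
The integrand equals
$\langle\Theta_X',\Theta_Y\rangle-\langle\Theta_X,\Theta_Y'\rangle$.
Thus $\omega$ is the pull-back of a left-invariant form on the group of
paths in $G_s$, and its differential is
\begin{equation}\label{dom}
\delta\omega(X,Y,Z)=
-\tfrac12\langle[\Theta_X,\Theta_Y],\Theta_Z\rangle\Big|_{x_-}^{x_+}.
\end{equation}
For $\kappa=A+\gamma\in\fa\oplus\g_s$ define
\[
\beta_\kappa(Y)=\tfrac12\langle\Theta_A-\gamma,\Theta_Y\rangle .
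\]
From \eqref{orth} and $\nabla V_\gamma=0$ we get
\begin{equation}\label{ker}
\omega(\kappa,Y)=\beta_\kappa(Y)\Big|_{x_-}^{x_+}.
\end{equation}

\emph{Hamiltonian vector fields.} By \eqref{lin} we can write
$Y(F)=\int\langle\alpha,\xi_Y\rangle dx$, where $\alpha$ has compact
support and takes values in $U\otimes\cO_s$. Formulae \eqref{pi0},
\eqref{green} and \eqref{repr} give
\[
V_{X_F}=D\zeta-N,\qquad N=\Ad\Psi\,\pa^{-1}\Ad\Psi^{-1}\alpha .
\]
Here $\pa^{-1}$ has kernel $\frac12\sign(x-y)$, and $\zeta$, which
comes from the second term of \eqref{pi0}, has degree at most $k-2$ in
$\lambda$. Using $\nabla N=\alpha$ and \eqref{orth} we find
\[
\omega(X_F,Y)=-Y(F)+
\tfrac12\langle D\zeta+N,V_Y\rangle\Big|_{x_-}^{x_+}.
\]
Put $\kappa_F=T(\cdot,F)=A_F+\gamma_F$, where
$\gamma_F=-t_s(\cdot,F)$. This is a function on $\cV_s$ with values in
$\fa\oplus\g_s$. Near $x_\pm$ only the tails contribute, so there
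\[
X_F=\pm\tfrac12\kappa_F,\qquad D\zeta=\pm\tfrac12V_{A_F},\qquad
N=\mp\tfrac12V_{\gamma_F}.
\]
Let $\av$ denote the mean of the values at $x_+$ and $x_-$. We obtain
\begin{equation}\label{ham}
\omega(X_F,Y)=-Y(F)+\av\beta_{\kappa_F}(Y).
\end{equation}

\emph{Cartan's formula.} Write $X_i$ and $\kappa_i=A_i+\gamma_i$ for
the objects attached to $F_i$. Near $x_\pm$,
\[
[X_1,X_2]=\pm\tfrac12(X_1\kappa_2-X_2\kappa_1)
+\tfrac14[\kappa_1,\kappa_2].
\]
Here $X_1\kappa_2$ is the derivative of a vector-valued function, and
the last commutator is taken in $\fa\oplus\g_s$. By \eqref{ham} and
\eqref{ker},
\begin{align*}
\omega(X_2,X_3)&=-\{F_2,F_3\}+\tfrac14\omega(\kappa_2,\kappa_3),\\
\omega(X_3,[X_1,X_2])&=-[X_1,X_2]F_3
+\tfrac14\omega(\kappa_3,X_1\kappa_2-X_2\kappa_1)\\
&\qquad+\tfrac14\av\beta_{\kappa_3}([\kappa_1,\kappa_2]).
\end{align*}
Substitute these expressions into
\[
\delta\omega(X_1,X_2,X_3)=
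\cyc\bigl(X_1\omega(X_2,X_3)+\omega(X_3,[X_1,X_2])\bigr).
\]
Their first terms contribute $-J+2J=J$. The terms containing some
$X_i\kappa_j$ cancel in the cyclic sum. By \eqref{dom} and \eqref{ker},
everything else is evaluated at $x_\pm$. The result is $4J=\av\tau$,
where
\[
\tau=-\tfrac12\langle[\Theta_{\kappa_1},\Theta_{\kappa_2}],
\Theta_{\kappa_3}\rangle
-\cyc\Bigl(\kappa_1\bigl(\beta_{\kappa_2}(\kappa_3)\bigr)
+\beta_{\kappa_3}([\kappa_1,\kappa_2])\Bigr),
\]
and the $\kappa_i$ are now fixed elements of $\fa\oplus\g_s$.

\emph{The boundary term.} Put $a_i=\Theta_{A_i}$ and expand
\[
\langle[a_1+\gamma_1,a_2+\gamma_2],a_3+\gamma_3\rangle=c_0+c_1+c_2+c_3,
\]
where $c_m$ has degree $m$ in the $a_i$. By \eqref{orth}, each
$\langle a_i,a_j\rangle$ has zero derivative, so it is a number. Hence
\[
\beta_{\kappa_2}(\kappa_3)=\mathrm{const}
+\tfrac12\bigl(\langle a_2,\gamma_3\rangle
-\langle\gamma_2,a_3\rangle\bigr).
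\]
The $A_i$ commute with each other and with $\g_s$, so the
Maurer--Cartan equation gives
\[
\kappa_1a_2-\kappa_2a_1=-[a_1,a_2]-[\gamma_1,a_2]-[a_1,\gamma_2].
\]
Therefore
\begin{align*}
\cyc\kappa_1\bigl(\beta_{\kappa_2}(\kappa_3)\bigr)
&=\tfrac12\cyc\langle\kappa_1a_2-\kappa_2a_1,\gamma_3\rangle
=-\tfrac12c_2-c_1,\\
\cyc\beta_{\kappa_3}([\gamma_1,\gamma_2])&=\tfrac12c_1-\tfrac32c_0 ,
\end{align*}
and $\tau=c_0-\frac12c_3$.

It remains to show that $c_3=0$. By \eqref{orth},
$\omega(A_i,A_j)=0$ for every interval. Hence
$\delta\omega(A_1,A_2,A_3)=0$, and \eqref{dom} gives $c_3'=0$. So the
differential polynomial $c_3=\langle[V_{A_1},V_{A_2}],V_{A_3}\rangle$
is a number, which may be computed at $q=0$. There
$V_{A_{\nu,j}}=\lambda^{j+1}\Lambda_\nu$, and these elements commute.
Thus $c_3=0$, and
\[
J=\tfrac14\langle[\gamma_1,\gamma_2],\gamma_3\rangle
=-\tfrac14\,[(t_s)_{12},(t_s)_{13}](F_1,F_2,F_3).\qedhere
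\]
\end{proof}

For $r\in\wedge^2\g_d$ let $\pi_0+r$ be the bracket with singular part
\eqref{pi0} and regular part $r$. Thus the term
$\Psi_1(x)\Psi_2(y)\,r$ is added to $\{\Psi_1(x),\Psi_2(y)\}$. Since
$\g_d$ kills $q$, this bracket also extends $P_s$. We can now prove
part (ii) of the Theorem.

\begin{proposition}\label{exist}
The bracket $\pi_0+r$ is Poisson if and only if
$\CYB(r+\frac12t_s)=0$. In that case it is covariant for the Sklyanin
bracket of $r$ and is preserved by the $A_{\nu,j}$. One solution is
$r=s[\lambda,\mu]\,r_0$, where $r_0\in\wedge^2\g$ is the standard
solution of $\CYB(r_0+\frac12t)=0$.
\end{proposition}

\begin{proof}
Write $r=\sum r^{ij}X_i\otimes X_j$. The part of $J$ bilinear in
$\pi_0$ and $r$ is
\[
\cyc\sum_{i,j}r^{ij}(\mathcal L_{X_i}\pi_0)(F_1,F_2)\,X_j(F_3),
\]
which vanishes by Lemma~\ref{T}. Proposition~\ref{quasi},
\eqref{ordered} and \eqref{cyb2} now give $J=-\CYB(r+\frac12t_s)$. By
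Lemma~\ref{indep}(ii), this is zero as a function only if it is zero as
a tensor. Lemma~\ref{T} also gives invariance under the flows, and
$\mathcal L_X(\pi_0+r)=[X\otimes1+1\otimes X,r]$ for $X\in\g_d$.

Finally, put $s_{ij}=s[\lambda_i,\lambda_j]\in\cO_d^{\otimes3}$. By
\eqref{diag}, $s_{12}s_{13}=s_{12}s_{23}=s_{13}s_{23}$. So
multiplication by $s[\lambda,\mu]$ takes solutions of the Yang--Baxter
equation on $\g$ to solutions on $\g_d$.
\end{proof}

An arbitrary extension has a regular part in $\wedge^2\fX$, and $\fX$
is infinite-dimensional. Part (iii) says that covariance and the Jacobi
identity force it into $\wedge^2\g_d$.

\begin{proposition}\label{class}
Assume that $d$ divides $s$ and that no multiple root of $d$ is a root
of $s/d$. Then every covariant algebraic Poisson extension of $P_s$
equals $\pi_0+r$ for a unique $r\in\wedge^2\g_d$.
\end{proposition}

\begin{proof}
By Lemma~\ref{sing}, the extension is $\pi_0+S$ for a unique
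$S\in\wedge^2\fX$. Let $p\colon\fX\to\fX/\g_d$ be the projection. The
map $Y\mapsto Y(q)$ has kernel $\g_d$, so the condition $S(q,q)=0$
means that $(p\otimes p)S=0$. Hence
\[
S=r+\sum_i(X_i\otimes Y_i-Y_i\otimes X_i),\qquad r\in\wedge^2\g_d,
\]
where the $X_i\in\g_d$ are linearly independent, and so are the $pY_i$.
Covariance implies that
\[
\sigma=(1\otimes p)S=\sum_iX_i\otimes pY_i
\]
is $\g_d$-invariant. In particular, the $X_i$ span an ideal
$\mathfrak j$ of $\g_d$. We have to show that $\mathfrak j=0$.

Apply the Jacobi identity to functionals with disjoint ordered
supports. By \eqref{ordered} and Lemma~\ref{indep}(ii) we get
$\CYB(S+\frac12T)=0$ in $\fX^{\otimes3}$. The tensor $T$ lies in
$(\fa\oplus\g_d)^{\otimes2}$ and is invariant under $\fa\oplus\g_d$. So
\eqref{cyb1} and \eqref{cyb2} give
\begin{equation}\label{two}
[T_{12},S_{13}+S_{23}]=0,\qquad
\CYB(S)=-\tfrac14\CYB(t_s)\in\g_d^{\otimes3}.
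\end{equation}

Apply $1\otimes p\otimes p$ to the second equation. The term
$[S_{12},S_{13}+S_{23}]$ goes to
$-\sum_j(X_j\cdot\sigma)\otimes pY_j=0$. The term $[S_{13},S_{23}]$
goes to
\[
\sum_{i,j}X_i\otimes pY_j\otimes(X_j\cdot pY_i)
=\sum_{i,j}[X_i,X_j]\otimes pY_j\otimes pY_i .
\]
This must vanish, so $\mathfrak j$ is abelian.

Next contract the third factor of the first equation in \eqref{two}
with a functional which is $1$ on $X_i$ and $0$ on the other $X_j$ and
on all $Y_j$. We find that $Y_i$ preserves $T$. Hence $\ad Y_i$
preserves the smallest subspace whose tensor square contains $T$. Since
$s[\lambda,\mu]=(s/d)(\lambda)\,d[\lambda,\mu]$ in $\cO_d\otimes\cO_d$,
and $d[\lambda,\mu]$ is a nondegenerate tensor by \eqref{repr}, this
subspace is the sum of the ideal $\mathfrak i=(s/d)\g_d$ and a subspace
of $\fa$. Consequently $[\mathfrak i,[\mathfrak i,Y_i]]\subset\g_d$.
Thus $[\mathfrak i,\mathfrak i]$ kills all $pY_i$, and by the
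invariance of $\sigma$ it commutes with $\mathfrak j$.

The algebra $\g_d$ is the direct sum of the algebras
$\g[\lambda]/(\lambda-\lambda_0)^m$ attached to the roots of $d$. If
$m=1$, the summand is simple, so the abelian ideal $\mathfrak j$
projects to zero in it. If $m>1$, the summand lies in
$[\mathfrak i,\mathfrak i]$ by our hypothesis. The projection of
$\mathfrak j$ is then central in it, and so is zero again.
\end{proof}

\begin{remark}
For distinct energies $\lambda_1,\dots,\lambda_n$ we have
$\g_d=\g^{\oplus n}$ and $t_s=\bigoplus_is'(\lambda_i)\,t$. A
semisimple Lie algebra has no invariant bivectors. Hence the Galois
group can carry the zero Poisson structure if and only if every
$\lambda_i$ is a multiple root of $s$.
\end{remark}

The ansatz of \cite{MS} contains unknown functions of $x-y$, so it is
natural to ask whether such functions give anything new here. By an
\emph{exchange bracket} we mean a skew biderivation on $\cA_d$,
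commuting with $\pa_x$ and $\pa_y$, whose values are finite sums
\[
\{a(x),b(y)\}=\sum_iB_i(x,y)\,c_i(x-y),\qquad
B_i\in\cA_d\otimes\cA_d,\quad c_i\in\mathcal D'(\RR).
\]
These sums are regarded as distribution-valued functions on $\cV_d$.

\begin{proposition}\label{wide}
Propositions~\ref{nogo} and~\ref{class} also hold for exchange
brackets.
\end{proposition}

\begin{proof}
Take the $B_i$ linearly independent. For $x_0>y_0$,
Lemma~\ref{indep}(ii) provides points of $\cV_d$ at which the values
$B_i(x_0,y_0)$ form an invertible matrix. Hence the restriction of a
bracket to $x>y$ is a well defined element of
$\cA_d\otimes\cA_d\otimes\mathcal D'(\RR_{>0})$.

Let $\mathcal P$ be the algebra of exponential polynomials, and put
$\mathcal M=\mathcal D'(\RR_{>0})/\mathcal P$. This space has no
nonzero finite-dimensional $\pa$-stable subspace. If $\pa_x$ or $\pa_y$
kills $\sum B_i\otimes m_i$ with $m_i\in\mathcal M$, then the span of
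the $m_i$ is $\pa$-stable, so all $m_i$ vanish. For an extension of
$P_s$, the expression
\[
\pa_x\pa_y\{\Theta(x),\Theta(y)\}
=\bigl(\Ad\Psi(x)^{-1}\otimes\Ad\Psi(y)^{-1}\bigr)\{q(x),q(y)\}
\]
is zero modulo $\mathcal P$. So the same holds for
$\{\Theta(x),\Theta(y)\}$, and hence for all brackets, since $\Theta$
generates the module of differentials. By skew symmetry, each $c_i$ is
an exponential polynomial on both half-lines.

The bracket is therefore algebraic over the fraction field of
$\cA_d\otimes\mathcal P$, with the elements of $\mathcal P$ central.
The constants of this field are $\CC$, by the proof of
Lemma~\ref{indep}(i) with $\pa_x+\Lambda$ in place of $\Lambda$. By
Lemma~\ref{indep}(ii), an element of
$(\cA_d\otimes\mathcal P)^{\otimes3}$ which vanishes on $\cV_d$ for all
ordered triples of points is zero. These are the only properties of the
coefficient field used in Lemma~\ref{sing} and in
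Propositions~\ref{nogo} and~\ref{class}. Their proofs thus apply, with
$\fX$ the algebra of $\mathcal P$-linear derivations commuting with
$\pa$.
\end{proof}

\section{Schroedinger case}

Let $G=SL(2)$, with standard generators $e$, $f=E$ and $H=[e,f]$. Put
$(X,Y)=-\tr XY$ and $q=-uE$. Then
$\Psi=\left(\begin{smallmatrix}\phi&\psi\\
\phi'&\psi'\end{smallmatrix}\right)$, where $\phi,\psi$ solve
\eqref{schr}, and
\[
D\xi=\begin{pmatrix}-\frac12\xi'&\xi\\
(\lambda-u)\xi-\frac12\xi''&\frac12\xi'\end{pmatrix}.
\]
The operators $\ell_0,\ell_1$ are those of the Introduction. The
functions $\eta=\phi/\psi$ and $v=\psi'/\psi$ satisfy
\begin{equation}\label{ric}
\delta\eta=\xi\eta',\qquad\delta v=(\xi v-\tfrac12\xi')',\qquad
v'+v^2=\lambda-u .
\end{equation}
The generators $e,H,f$ send $\eta$ to $-\eta^2$, $2\eta$ and $1$,
respectively, and
\[
t=-(e\otimes f+f\otimes e+\tfrac12H\otimes H),\qquad
r_0=\tfrac12(f\otimes e-e\otimes f).
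\]
For $d=s=\lambda$ and $r=r_0$ our bracket is \eqref{MSb}. For
$d=\lambda$, $s=\lambda^2$ and $r=0$ it is the invariant bracket
$-\frac12\eta'\pa^{-1}\eta'$ of Sokolov \cite{So}.

From now on $d=s=\prod_{i=1}^k(\lambda-\lambda_i)$ with distinct
$\lambda_i$. A subscript $i$ denotes the value at $\lambda_i$. We put
$\epsilon=\lambda_1-\lambda_2$ and write $\lambda_*$ for the arithmetic
mean of the energies.

\begin{proposition}\label{double}
For $k=2$ the relations
\begin{align*}
\{\eta_i(x),\eta_i(y)\}={}&
\tfrac\epsilon2\bigl(\eta_i(x)^2-\eta_i(y)^2\bigr)
-\tfrac14\sign(x-y)\,\eta_i'(x)\eta_i'(y)\\
&+(-1)^i\tfrac\epsilon2\sign(x-y)\bigl(\eta_i(x)-\eta_i(y)\bigr)^2,\\
\{\eta_1(x),\eta_2(y)\}={}&
\epsilon\,\eta_2(y)\bigl(\eta_1(x)-\eta_2(y)\bigr)
-\tfrac14\sign(x-y)\,\eta_1'(x)\eta_2'(y)
\end{align*}
define a Poisson extension of $P_s$. It is covariant under
$SL(2)\times SL(2)$, regarded as the Drinfeld double of the standard
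Poisson group $SL(2)$.
\end{proposition}

\begin{proof}
Here $t_s=\epsilon\,(t\oplus-t)$. The diagonal and the span of $(f,0)$,
$(0,e)$, $(H,-H)$ are complementary isotropic subalgebras of
$\g\oplus\g$. They form the standard Manin triple, whose canonical
element is
\[
\br=\epsilon\bigl((f,f)\otimes(0,e)-(e,e)\otimes(f,0)
-\tfrac14(H,H)\otimes(H,-H)\bigr).
\]
This is the r-matrix of the double, and its symmetric part is
$\frac12t_s$. The second term of \eqref{pi0} equals $-\frac12\pa^{-1}$.
Evaluating $\pi_0+r$, with $r=\br-\frac12t_s$, on $\eta_1,\eta_2$ gives
the stated formulae.
\end{proof}

We turn to reduction. Suppose that $\mathfrak h\subset\g_s$ is a
subalgebra such that
\[
r+\tfrac12t_s\in\mathfrak h\otimes\g_s+\g_s\otimes\mathfrak h .
\]
Then $r$ and $t_s$ vanish on pairs of $\mathfrak h$-invariants. By
Lemma~\ref{T}, the field of invariants is closed under the bracket, and
the reduced Poisson bracket is weakly nonlocal with tail $\mathbf a_s$.
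This applies to the diagonal subgroup with the r-matrix of the double.
It also applies to $B^k$, where $B$ is the lower triangular subgroup,
with $r=s[\lambda,\mu]r_0$.

The KdV flow $u_t=u'''+6uu'$ has $\xi=2u+4\lambda$. We write it in a
moving frame, $\pa_\tau=\pa_t-6\lambda_*\pa$. There is a single index
$\nu$, and $\rho_0^2=-\frac12$, $\rho_1=\frac12\rho_0u$. Hence
\begin{equation}\label{a23}
\mathbf a_s=-\tfrac12\,\pa\otimes\pa\quad(k=2),\qquad
\mathbf a_s=-\tfrac18(\pa\otimes\pa_\tau+\pa_\tau\otimes\pa)\quad(k=3).
\end{equation}

\begin{proposition}\label{red}
Poisson reduction takes the KdV flow to the following equations, each
of which preserves the reduced Poisson bracket $\Pi(w,w)$.

(i) For $k=2$, the invariant $w=\frac12\tr\Psi_1\Psi_2^{-1}$ of the
diagonal subgroup satisfies the degenerate Krichever--Novikov equation:
\[
w_\tau=w'''-\frac32\,\frac{(w'')^2-\epsilon^2(w^2-1)}{w'},\qquad
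\Pi(w,w)=-\tfrac12w'\pa^{-1}w' .
\]

(ii) For $k=2$, the $B^2$-invariant $e^w=v_1-v_2$ gives the exponential
Calogero--Degasperis equation:
\begin{gather*}
w_\tau=w'''-\tfrac12(w')^3
-\tfrac32\bigl(e^{2w}+\epsilon^2e^{-2w}\bigr)w',\\
\Pi(w,w)=\tfrac12\bigl(\pa-w'\pa^{-1}w'\bigr).
\end{gather*}

(iii) For $k=3$, the $B^3$-invariant $w=(v_1-v_3)/(v_2-v_3)$ satisfies
the elliptic Calogero--Degasperis equation in its rational form:
\begin{gather*}
w_\tau=w'''-\frac38\,\frac{\bigl((z^2)'\bigr)^2}{w'z^2}
+\frac12Q_{ww}w',\\
\Pi(w,w)=-\tfrac18\bigl(z\pa z+w_\tau\pa^{-1}w'+w'\pa^{-1}w_\tau\bigr),
\end{gather*}
where $z^2=(w')^2+Q(w)$ and
$Q=4w(w-1)\bigl(\lambda_1-\lambda_3-(\lambda_2-\lambda_3)w\bigr)$.
\end{proposition}

\begin{proof}
We first derive the equations.

(i) Write $g=\Psi_1\Psi_2^{-1}=
\left(\begin{smallmatrix}w+a&b\\c&w-a\end{smallmatrix}\right)$. The
relations $g'=L_1g-gL_2$ and $\det g=1$ give $\epsilon b=2w'$,
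$\epsilon a=-w''$ and
\[
2\epsilon c=\frac{\epsilon^2(w^2-1)-(w'')^2}{w'},\qquad
2(\lambda_*-u)w'=w'''+\epsilon c .
\]
With $V=D(2u+4\lambda)$ we have
\[
w_t=\tfrac12\tr(V_1-V_2)g=2\epsilon c+(8\lambda_*-2u)w' .
\]
So $w_\tau=w'''+3\epsilon c$, as claimed.

(ii) Put $\sigma=v_1+v_2$. By \eqref{ric},
\begin{gather*}
\sigma=\epsilon e^{-w}-w',\qquad
2u=2\lambda_*-\sigma'-\tfrac12(\sigma^2+e^{2w}),\\
(e^w)_t=\bigl((2u+4\lambda_*)e^w+2\epsilon\sigma\bigr)' .
\end{gather*}
Hence
\[
(e^w)_\tau=\bigl(e^w(w''-\tfrac12(w')^2)
+\tfrac32\epsilon^2e^{-w}-\tfrac12e^{3w}\bigr)',
\]
which is the stated equation.

(iii) A common shift of $u$ and of the energies does not change
$\pa_\tau$, so we may take $\lambda_3=0$. Put $b=v_2-v_3$ and
$\chi=2v_1-2\lambda_2/b$. For a suitable choice of the sign of $z$, the
Riccati equations in \eqref{ric} give
\begin{gather*}
z+w'=2(\lambda_1-\lambda_2w)/b,\qquad z-w'=2w(w-1)b,\\
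z'=\chi w',\qquad w''=\chi z-\tfrac12Q_w .
\end{gather*}
So the right-hand side of the stated equation equals
$\chi'z-\frac12\chi^2w'$. On the other hand, \eqref{ric} gives
\[
w_\tau=2(u-\lambda_1-\lambda_2)w'
+4(\lambda_1v_1'-\lambda_2wv_2')/b .
\]
After the substitutions $v_i'=\lambda_i-u-v_i^2$, $v_2=v_1-(w-1)b$ and
$v_3=v_1-wb$, both expressions become
\[
2z\bigl(\lambda_1+(2w-1)\lambda_2-u\bigr)-2(z+w')v_1^2
+4\lambda_2w(w-1)(\lambda_2/b-2v_1).
\]

It remains to find the brackets. The formulae above express $u$ through
$w$. They give $\delta u=\mathcal B\,\delta w$, where $\mathcal B$ is a
differential operator with leading term $-\frac1{2w'}\pa^3$,
$\frac12\pa^2$ and $-\frac1{2z}\pa^3$ in the three cases. We have
$\mathcal B\,\Pi(w,w)\,\mathcal B^*=P_s$, and $P_s$ begins with
$\frac18\pa^5$ for $k=2$ and with $\frac1{32}\pa^7$ for $k=3$. So
$\Pi(w,w)$ has order $-1$ in case (i). It has order $1$ in cases (ii)
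and (iii), with leading coefficients $\frac12$ and $-\frac18z^2$. A
skew-adjoint scalar differential operator of order $1$ is determined by
its leading coefficient, and the tails are given by \eqref{a23}.
\end{proof}

\begin{remark}
These are the equations (2.24), (2.13) and (2.25) of the list in
\cite{MeS}, the first with a quadratic polynomial and the other two
with generic parameters. Their substitutions to KdV are classical
\cite{SSY,DS2}, and the operator in (i) is Sokolov's \cite{So}. What
Proposition~\ref{red} adds is that these equations, together with their
brackets, are quotients by subgroups of a Poisson Galois group, as was
expected in \cite{MS}. The nondegenerate Krichever--Novikov equation
admits no differential substitution to KdV \cite{SSY}, so it cannot
arise in this way.
\end{remark}

\end{document}
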